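\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}\newcommand{\A}{\mathbb A}\newcommand{\E}{\mathbb E}
\newcommand{\Sol}{\mathbb S}\newcommand{\g}{\mathfrak g}\newcommand{\up}{\mathsf p}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\HP}{\operatorname{HP}}

\title{\bfseries An infinite polynomial Szemer\'edi theorem in the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

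\begin{abstract}
Using progressive measures on polynomial Hall--Petresco nilmanifolds, we prove an infinite version of the polynomial Szemer\'edi theorem in $\Q$. If $A\subset\Q$ has positive upper Banach density and $Q_1,\dots,Q_r\in\Q[y]$ vanish at $0$ and differ from $-y$, then there are $t\in\Q$ and distinct rationals $b_1,b_2,\dots$ with
\[
b_j+Q_1(b_i),\ \dots,\ b_j+Q_r(b_i)\in A-t\qquad\text{for all } i<j .
\]
Ackelsberg had proved this for one polynomial. We determine all finite families of polynomials in two variables that have this property. In any number of variables, we do the same for families without constant terms that satisfy a separation condition.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1996, Bergelson and Leibman \cite{BL96} showed that a set of integers of positive density contains nontrivial configurations $u+Q_1(n),\dots,u+Q_r(n)$ for any integer polynomials $Q_l$ vanishing at $0$. Three decades later, Kra, Moreira, Richter and Robertson \cite{KMRRd} proved the density finite sums theorem: a translate of such a set contains all sums of at most $k$ distinct terms of some infinite sequence. Other linear patterns are studied by Hern\'andez in \cite{Her}, and the finite sums theorem was carried to abelian groups by Ackelsberg, Jamneshan and Shalom \cite{AJS}.

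The problem of finding infinite \emph{polynomial} patterns was raised in \cite[Section 3.3]{KMRRp}, with $\{b_i,\ b_j+b_i^2: i<j\}$ as the test case. In the integers the answer is negative \cite{Ack24} (see also \cite{LS}). In the rationals, Ackelsberg \cite[Theorem 1.4]{Ack25} proved that every set of positive upper Banach density has a translate containing $\{b_i,\ b_j+Q(b_i): i<j\}$, provided $Q(y)$ and $y+Q(y)$ are nonconstant. This is an infinite Furstenberg--S\'ark\"ozy theorem. Its proof uses Abramov factors, which do not control averages along several polynomials. To our knowledge, the corresponding infinite form of the Bergelson--Leibman theorem has remained open. We prove it here, jointly with the finite sums theorem.

\begin{theorem}\label{thm:motivating}
Let $A\subset\Q$ have positive upper Banach density, let $k\in\N$, and let $Q_1,\dots,Q_r\in\Z[y]$ vanish at $0$ and differ from $-y$. There are $t\in\Q$ and an injective sequence $(b_n)$ in $\Q$ such that $A-t$ contains
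\[
\sum_{i\in I}b_i\quad(1\le |I|\le k)\qquad\text{and}\qquad b_j+Q_l(b_i)\quad(i<j,\ 1\le l\le r).
\]
\end{theorem}

This comes from two classification results. By a \emph{family} we mean a finite set $\cP\subset\Q[x_1,\dots,x_\ell]$, $\ell\geq2$, all of whose members involve $x_1$. For nonconstant polynomials this can be arranged by deleting unused variables. We call $\cP$ \emph{density regular} if for every $A\subset\Q$ of positive upper Banach density there are $t\in\Q$ and an injective sequence $(b_n)$ in $\Q$ with
\begin{equation}\label{eq:pattern}
P(b_{i_1},\dots,b_{i_\ell})\in A-t\qquad\text{for all }P\in\cP\text{ and } i_1>\dots>i_\ell .
\end{equation}
In two variables, the infinite pattern occurs whenever the finite one does, apart from two explicit obstructions.

\begin{theorem}\label{thm:two}
A family $\{P_1,\dots,P_r\}\subset\Q[x_1,x_2]$ is density regular if and only if the following hold.
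\begin{enumerate}
\item There is $c\ne0$ such that $P_l=cx_1+Q_l(x_2)$ for every $l$.
\item No polynomial $cy+Q_l(y)$ is constant.
\item Every set of positive upper Banach density contains $u+Q_1(n),\dots,u+Q_r(n)$ for some $u,n\in\Q$.
\end{enumerate}
Condition 3 is automatic if $Q_l(0)=0$ for all $l$.
\end{theorem}

In more variables, the second condition takes a less obvious form.

\begin{definition}\label{def:adm}
The \emph{shape} of a monomial $x_{i_1}^{e_1}\cdots x_{i_s}^{e_s}$, with $i_1<\dots<i_s$ and all $e_j\ge1$, is the word $(e_1,\dots,e_s)$. Constants have the empty shape. A polynomial $R$ over a field $K$ is \emph{null} if, for each shape, the coefficients of the monomials of that shape add up to $0$. It is \emph{degenerate} if $F(R)$ is null for some nonzero $F\in K[u]$. A polynomial $P\in\Q[x_1,\dots,x_\ell]$ is \emph{admissible} if, for each $1\le r\le\ell$, it is nondegenerate as a polynomial in $x_1,\dots,x_r$ over $\Q(x_{r+1},\dots,x_\ell)$.

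A family $\cP$ is \emph{separated} if for all $P,P'\in\cP$, all $3\le i_3<\dots<i_\ell$ and all $3\le j_3<\dots<j_\ell$, the difference
\begin{equation}\label{eq:sep}
P(x_1,x_2,x_{i_3},\dots,x_{i_\ell})-P'(x_1,x_2,x_{j_3},\dots,x_{j_\ell})
\end{equation}
is either zero or involves one of $x_1,x_2$.
\end{definition}

A null polynomial vanishes on the diagonal. Hence $P$ is admissible as soon as
\begin{equation}\label{eq:diag}
P(y,\dots,y,x_{r+1},\dots,x_\ell)\ \text{ involves $y$ for every }1\le r\le \ell .
\end{equation}

\begin{theorem}\label{thm:main}
If a family $\cP$ is density regular, then its members are admissible and there is $c\neq0$ with $\partial P/\partial x_1=c$ for all $P\in\cP$. Conversely, a separated family without constant terms that satisfies these two conditions is density regular. If moreover $c=1$, $k\in\N$, and $x_1+x_2/j\notin\cP$ for $2\le j<k$, then in addition to \eqref{eq:pattern} one can have $\sum_{i\in I}b_i\in A-t$ for $1\le|I|\le k$.
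\end{theorem}

We do not determine which non-separated families are density regular. An example that we leave open is $\{x_1+x_2^2+x_3^2\}$. The separated case does include the following patterns.

\begin{corollary}\label{cor:IP}
Let $A\subset\Q$ have positive upper Banach density, let $k\in\N$, and let $Q_1,\dots,Q_r\in\Q[y]$ vanish at $0$ and have degree at least $2$. There are $t\in\Q$ and an injective sequence $(b_n)$ such that, whenever $1\le|I|\le k$ and $j>\max I$, the set $A-t$ contains
\[
\sum_{i\in I}b_i,\qquad b_j+\prod_{i\in I}b_i,\qquad b_j+Q_l\Big(\sum_{i\in I}b_i\Big)\quad(1\le l\le r).
\]
\end{corollary}

\subsection{The dynamical tools}

As in \cite{KMRRd}, the sequence is built one term at a time from a \emph{progressive measure}, which is defined on a pronilfactor $Z$ and then lifted. In \cite{KMRRd} this measure is the distribution of the orbit $(T^nz,\dots,T^{kn}z)$ of a prescribed point $z$. Our starting point is the idea of Hern\'andez and Radi\'c \cite{HR} to use a larger measure $\rho_z$, the Haar measure on the fiber over $z$ of the Hall--Petresco nilmanifold. It has better projections than the orbit measure, and continuity of a disintegration shows that it is progressive at every $z$.

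We carry this idea to polynomials. Our Hall--Petresco nilmanifold has one coordinate for each polynomial $R$ of bounded degree. An ultrafilter $\up$ on $\Q$ gives a point of the fiber over $z$, whose $R$-coordinate is the iterated limit of $T^{R(b_1,b_2,\dots)}z$ along $\up$. We let $\rho_z$ be the Haar measure of the \emph{smallest subnilmanifold containing all these points}. Minimality of this subnilmanifold, together with a continuous disintegration argument (Theorem \ref{thm:positivity}), shows that $\rho_z$ is progressive.

The $R$-coordinate of $\rho_z$ is equidistributed in $Z$ whenever $R$ is nondegenerate, and this is why the sufficient condition in Theorem \ref{thm:main} matches the necessary one. The orbit measure would not be enough. For instance, $P=x_1-x_2+(x_2-x_3)^2$ is admissible and $\{P\}$ is separated, but the orbit $T^{P(n,n,n)}z$ is a single point.

Sections \ref{sec:orbits} and \ref{sec:uniform} adapt results known for $\Z$-actions to $\Q$. We claim no novelty for their methods, and include proofs because we need them in a particular form.

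\section{Preliminaries}

\subsection{Dynamical systems and Host--Kra seminorms}

We write $\E_{q\in\Phi}$ for the average over a finite set $\Phi$. A set $A\subset\Q$ has \emph{positive upper Banach density} if $\limsup_N\E_{q\in\Phi_N}1_A(q)>0$ for some F\o lner sequence $(\Phi_N)$ in $(\Q,+)$. One F\o lner sequence is
\[
I_N=\{n/N!\ :\ 1\le n\le L_N\},\qquad L_N=N\cdot N! .
\]
A \emph{system} $(\Omega,\nu,S)$ is an action of $\Q$ by homeomorphisms of a compact metric space, with an invariant probability measure that need not be ergodic. A point $a$ is \emph{generic along} $\Phi$ if $\E_{q\in\Phi_N}\delta_{S^qa}\to\nu$. Functions are real valued.

For $f\in L^\infty(\nu)$ and $h\in\Q^s$ put $\Delta_hf=\prod_{\epsilon\in\{0,1\}^s}S^{\epsilon\cdot h}f$. The Host--Kra seminorms \cite{HK05} are given by
\[
\|f\|_{U^s}^{2^s}=\lim_{N\to\infty}\E_{h\in\Psi_N}\int\Delta_hf\,d\nu .
\]
The limit exists and is the same for every F\o lner sequence $\Psi$ in $\Q^s$ \cite{ZK}. It is therefore also the limit for any asymptotically invariant probability weights, and it equals the iterated limits \cite[Lemma 1.1]{BL15}. We use the standard relations
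\begin{equation}\label{eq:semi}
\|f\|_{U^s}\le\|f\|_{U^{s+1}},\qquad
\|f\otimes f\|_{U^s}\le\|f\|_{U^{s+1}}^2,\qquad
\|f\|_{U^{s+s'}}^{2^{s+s'}}=\lim_{N}\E_{h\in\Psi_N}\|\Delta_hf\|_{U^{s'}}^{2^{s'}} .
\end{equation}
The seminorms do not change on passing to an extension, or on replacing $S^q$ by $S^{cq}$ with $c\ne0$. Expanding the Gowers norm of an interval gives an average of $\int\Delta_hf\,d\nu$ with asymptotically invariant weights, so
\begin{equation}\label{eq:gowers}
\|f\|_{U^s}^{2^s}=\lim_{N\to\infty}\int\big\|n\mapsto f(S^{n/N!}\omega)\big\|_{U^s[L_N]}^{2^s}\,d\nu(\omega).
\end{equation}
We call $f$ \emph{uniform} if $\|f\|_{U^s}=0$ for all $s$.

\subsection{Adelic nilmanifolds and nilsystems}\label{sec:nil}

Let $\A=\R\times\A_f$ be the ring of adeles. The solenoid $\Sol=\A/\Q$ is a compact group and an infinite dimensional $\Q$-vector space. The letters $G,H$ denote unipotent algebraic groups over $\Q$, and $\mathbb G_a$ is the additive group. Thus $G$ is given by a finite dimensional nilpotent Lie algebra $\g$ over $\Q$, and $\log$ identifies $G(\A)$ with $\g\otimes\A$. See \cite{PR} for the basic facts recalled here.

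The \emph{nilmanifold} $[G]=G(\A)/G(\Q)$ is compact and has a unique $G(\A)$-invariant probability measure. A \emph{morphism} $[G]\to[G']$ is a map induced by a homomorphism defined over $\Q$. A \emph{subnilmanifold} is a set $Y=g[H]$ with $g\in G(\A)$ and $H\le G$. Any point of $Y$ can serve as base point, since $g[H]=gh\gamma[\gamma^{-1}H\gamma]$ for $h\in H(\A)$ and $\gamma\in G(\Q)$. As $G(\Q)$ is countable, $[H]\subset[H']$ forces $H\le H'$. Consequently $Y$ determines its dimension, the group $L(Y)=gH(\A)g^{-1}$ acting transitively on it, and its Haar measure $m_Y$.

\begin{lemma}\label{lem:hull}
Nonempty intersections of subnilmanifolds are subnilmanifolds, and so are their images and nonempty preimages under morphisms. A morphism sends $m_Y$ to the Haar measure of the image of $Y$, and the Haar measures of its fibers in $Y$ disintegrate $m_Y$.
\end{lemma}

\begin{proof}
By dimension, it is enough to intersect two subnilmanifolds, and after a translation these are $[H_1]$ and $[H_2]$. Suppose $h\in H_1(\A)\cap H_2(\A)\gamma$ with $\gamma\in G(\Q)$. The variety $H_1\cap H_2\gamma$ is a torsor over $\Q$ under the unipotent group $H_1\cap H_2$, so it has a rational point $\gamma_1$. Then $h\gamma_1^{-1}\in(H_1\cap H_2)(\A)$, whence $[H_1]\cap[H_2]=[H_1\cap H_2]$.

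A homomorphism $\phi$ is linear in logarithmic coordinates, so it maps $H(\A)$ onto $\phi(H)(\A)$. This handles images. For preimages, intersect with the graph of $\phi$. The claims about measures follow from uniqueness of invariant measures.
\end{proof}

In particular, every nonempty subset of $[G]$ lies in a smallest subnilmanifold, its \emph{hull}. A morphism maps the hull of a set onto the hull of the image of that set.

Let $V$ be a finite dimensional $\Q$-vector space. A map $u\colon V\to[G]$ is \emph{polynomial} if $u(v)=g(v)G(\Q)$, where $\log g$ is a polynomial with coefficients in $\g\otimes\A$. Let $(\g_i)$ be the lower central series. For $D\in\N$, the space $\sum_i\Q[V]_{\le Di}\otimes\g_i$ of polynomial maps $V\to\g$ is a nilpotent Lie algebra under the pointwise bracket. Its nilmanifold is the \emph{Hall--Petresco nilmanifold} $\HP_V(G)$. Evaluation at a point of $V$ is a morphism. The evaluations embed $\HP_V(G)$ as a compact subset of $[G]^V$, because a polynomial with rational values on $V$ has rational coefficients. This subset contains all polynomial maps with $\deg\log g\le D$. We always take $D$ large enough for the maps at hand; increasing $D$ does not change hulls.

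A \emph{nilsystem} is a nilmanifold $[G]$ with the action by automorphisms $T^q=\exp(q\delta)$, where $\delta$ is a nilpotent derivation of $\g$. Its orbits are polynomial maps of bounded degree. An example is $\HP_\Q(G)$ with the shift. Nilsystems are distal, since a central series on whose quotients $\delta$ vanishes presents them as towers of group extensions. A \emph{pronilsystem} is an orbit closure $Z$ in a countable product of nilsystems. Its \emph{level} $Z_i$ is its projection to the first $i$ factors, which is an orbit closure in a nilsystem.

\subsection{Two theorems on real nilmanifolds}\label{sec:real}

If $K\le G(\A_f)$ is compact and open, strong approximation gives $K\backslash[G]=G(\R)/\Gamma$, where $\Gamma=G(\Q)\cap K$. Every quotient of a connected, simply connected nilpotent Lie group by a lattice arises in this way. Lipschitz functions on these \emph{real quotients} are dense in $C([G])$.

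Let $u=(g_\infty,g_f)G(\Q)$ be a polynomial map on $\Q^d$. A set $v+\frac1{N!}\Z^d$ is relatively compact in $\A_f^d$. Approximating the coefficients of $\log g_f$ by rational ones, we get a polynomial $\gamma$ in $G(\Q)$ with $g_f\gamma^{-1}\in K$ on this set. There $u$ projects to $g_\infty\gamma^{-1}\Gamma$. This is a real polynomial sequence \emph{whose degree is bounded independently of $v$ and $N$}, so the next two theorems apply to it uniformly.

\begin{theorem}[{Green--Tao \cite[Theorem 8.6]{GT}, equal sides}]\label{thm:GT}
Fix $G(\R)/\Gamma$, a Lipschitz function $F$ on it, $d,D\in\N$ and $\varepsilon>0$. There are $C>0$ and finitely many nonzero continuous homomorphisms $\eta\colon G(\R)\to\R$ with $\eta(\Gamma)\subset\Z$ such that the following holds. If $g\colon\Z^d\to G(\R)$ is polynomial of degree at most $D$ and $|\E_{n\in[L]^d}F(g(n)\Gamma)-\int F|>\varepsilon$, then for one of these $\eta$ the values of $\eta\circ g$ modulo $1$ at adjacent points of $[L]^d$ differ by at most $C/L$.
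\end{theorem}

\begin{theorem}[{Green--Tao--Ziegler \cite[Theorem 1.3]{GTZ}, \cite[Appendix G]{GTZ4}}]\label{thm:GTZ}
\leavevmode
\begin{enumerate}
\item Given $s$ and $\varepsilon>0$, there are $D,C,\varepsilon'>0$ and finitely many real nilmanifolds with the following property. If $\phi\colon[L]\to[-1,1]$ and $\|\phi\|_{U^s[L]}\ge\varepsilon$, then $|\E_{n\le L}\phi(n)F(g(n)\Gamma)|\ge\varepsilon'$ for some $F$ of Lipschitz norm at most $C$ on one of them and some polynomial $g$ of degree at most $D$.
\item Given $G(\R)/\Gamma$, a Lipschitz $F$, and $D$, there is $s$ such that $\E_{n\le L}\phi(n)F(g(n)\Gamma)\to0$ as $\|\phi\|_{U^s[L]}\to0$, uniformly over $L$, $|\phi|\le1$, and $g$ of degree at most $D$.
\end{enumerate}
\end{theorem}

\subsection{Admissible polynomials}

Write $\partial_i=\partial/\partial x_i$. Admissibility can be tested by finitely many determinants.

\begin{lemma}\label{lem:adm}
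Let $P\in\Q[x_1,\dots,x_\ell]$ satisfy $\partial_1P=1$, with $\ell\ge2$. If $P$ is admissible, then so is $P|_{x_\ell=b}$ for all but finitely many $b\in\Q$. If $P$ is not admissible, there is $r$ such that $P(x_1,\dots,x_r,c_{r+1},\dots,c_\ell)$ is degenerate for all rational $c_{r+1},\dots,c_\ell$.
\end{lemma}

\begin{proof}
Let $R$ be a polynomial in $x_1,\dots,x_r$ over a field of characteristic $0$, with $\partial_1R=1$. We claim that $F(R)$ is not null if $\deg F\ge r$. Let $J$ index the variables that $R$ involves. By the chain rule,
\[
\Big(\prod_{i\in J}\partial_i\Big)F(R)=\sum_{j=1}^{|J|}F^{(j)}(R)\,B_j,
\]
where no $B_j$ involves $x_1$ and $B_{|J|}=\prod_{i\in J}\partial_iR\neq0$. The polynomials $F^{(j)}(R)$ are nonzero and have distinct degrees in $x_1$, so the sum is nonzero. Hence $F(R)$ has a monomial involving all $x_i$, $i\in J$. No other monomial in these variables has the same shape, which proves the claim.

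Thus $R$ is nondegenerate exactly when the matrix of coefficient sums of $1,R,\dots,R^{r-1}$, taken shape by shape, has rank $r$. For $R=P$, its $r\times r$ minors are polynomials in $x_{r+1},\dots,x_\ell$. Both assertions follow.
\end{proof}

For $P=x_1-x_2+(x_2-x_3)^2$, the shapes $\emptyset$, $(2)$ and $(4)$ give rank $3$ when $r=3$, and \eqref{eq:diag} holds for $r=1,2$. So $P$ is admissible, as stated in the introduction.

\section{Orbits and disintegrations in nilmanifolds}

\subsection{Polynomial orbits}\label{sec:orbits}

The following is the analogue for $\Q$ of a theorem of Leibman \cite{LeiZd}. \emph{Equidistributed} will always mean along every F\o lner sequence.

\begin{theorem}\label{thm:equi}
Let $u\colon\Q^d\to[G]$ be polynomial. If $\eta\circ u\colon\Q^d\to\Sol$ is nonconstant for every nonzero homomorphism $\eta\colon G\to\mathbb G_a$, then $u$ is equidistributed in $[G]$. In general $u=gu'$, where $g\in G(\A)$, $H\le G$, and $u'\colon\Q^d\to[H]$ is polynomial and equidistributed.
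\end{theorem}

\begin{proof}
Suppose $u$ is not equidistributed. Convergence of averages over translates of $I_N^d$, uniformly in the translate, implies convergence along all F\o lner sequences. So there are a Lipschitz function $F$ on a real quotient, $\varepsilon>0$, and boxes $v_N+I_N^d$ for infinitely many $N$, on which the average of $F\circ u$ differs from $\int F$ by more than $\varepsilon$. Theorem \ref{thm:GT} gives one $\eta$ that works for infinitely many of these boxes.

This $\eta$ is defined over $\Q$, and $\eta\circ u$ is a polynomial with coefficients in $\Sol$. Its image in $\Sol/\widehat\Z=\R/\Z$ changes by $O(1/L_N)$ between adjacent points of the $N$th box. Suppose its degree is $r\ge1$. Its $r$-fold difference is then a nonzero $\Q$-multilinear map $\beta(h_1,\dots,h_r)$, independent of the base point. Computing it near the center of the $N$th box shows that its image in $\R/\Z$ is $O_h(1/N)$, and hence zero. So $\beta$ takes values in $\widehat\Z$, which contains no nonzero $\Q$-subspace. This contradiction shows that $\eta\circ u$ is constant, proving the first assertion.

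For the second, suppose $\eta\circ u$ is constant with $\eta\neq0$. After a translation, $u(v)=g(v)G(\Q)$ with $g(0)=1$. Then $\eta(g(v))$ has rational values, and so rational coefficients. Choose $\xi\in\g$ with $\eta(\exp\xi)=1$. The polynomial $g(v)\exp(-\eta(g(v))\xi)$ represents $u$ and lies in $(\ker\eta)(\A)$. Induction on $\dim G$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:equi}
Let $Y\subset[G]$ be a subnilmanifold, and let $S_b\colon[G]\to[G']$, $b\in\Q$, be morphisms whose matrices on the Lie algebras are polynomial in $b$. Then $W=\overline{\bigcup_bS_bY}$ is a subnilmanifold, and $\E_{b\in\Phi_N}S_bm_Y\to m_W$ for every F\o lner sequence $\Phi$.
\end{corollary}

\begin{proof}
Write $Y=g[H]$, and take $\xi\in\operatorname{Lie}(H)\otimes\A$ whose coordinates are linearly independent in $\Sol$. By Theorem \ref{thm:equi}, $u(v)=g\exp(v\xi)G(\Q)$ is equidistributed in $Y$. The polynomial map $(v,b)\mapsto S_bu(v)$ is equidistributed in the closure of its image, which is $W$. Average it over $I_{M(N)}\times\Phi_N$ with $M(N)$ growing fast enough.
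\end{proof}

\subsection{Positivity through a continuous disintegration}

Let $Z$ be a pronilsystem. A closed set $Y\subset Z^n$ is a \emph{pronilmanifold} if its projections $Y_i\subset Z_i^n$ are subnilmanifolds. Their Haar measures are compatible and define a measure $m_Y$. By Theorem \ref{thm:equi} and distality, $Z$ itself is a pronilmanifold and all its orbits are equidistributed for $m_Z$.

A \emph{coupling} is a probability measure on $Z^n$ with all marginals equal to $m_Z$. For $f_1,\dots,f_n\in L^\infty(m_Z)$, approximation in $L^1(m_Z)$ by continuous functions shows that
\begin{equation}\label{eq:cont}
\nu\mapsto\int f_1\otimes\dots\otimes f_n\,d\nu\quad\text{is weak$^*$ continuous on couplings.}
\end{equation}
This way of obtaining continuity for measurable functions appears in \cite[Section 4.4]{HR}. We use it to pass positivity from a subnilmanifold, usually a null set, to a larger one. When the smaller one is the diagonal, compare \cite{BLL}.

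\begin{theorem}\label{thm:positivity}
Let $Y\subset W\subset Z^n$ be pronilmanifolds, and suppose each coordinate projection maps $Y$ onto $Z$. For all measurable $f_1,\dots,f_n\colon Z\to[0,1]$,
\[
\int f_1\otimes\dots\otimes f_n\,dm_Y>0\quad\Longrightarrow\quad\int f_1\otimes\dots\otimes f_n\,dm_W>0 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:cont}, it suffices to approximate $m_Y$ by couplings that are absolutely continuous with respect to $m_W$. Fix a level $i$. For $v\in W_i$ let $\rho_v$ be the Haar measure of the fiber of $W$ over $v$, so that $m_W=\int\rho_v\,dm_{W_i}(v)$. For $h\in L(W_i)$ let $W^h$ be the preimage of $hY_i$ in $W$. By Lemma \ref{lem:hull}, it is a pronilmanifold with Haar measure
\[
\nu_h=\int\rho_{hv}\,dm_{Y_i}(v).
\]

We claim that $\nu_h$ is a coupling. For $h=1$ this holds because $W^1\supset Y$. In general, let $j\ge i$ and lift $h$ to $h'\in L(W_j)$. Then $(W^h)_j=h'(W^1)_j$. Each coordinate of $h'$ preserves $Z_j$, since $h'$ preserves $W_j$ and $W_j$ projects onto $Z_j$. So every coordinate projection maps $(W^h)_j$ onto $Z_j$, and the claim follows.

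Let $\nu$ be the average of $\nu_h$ over a small compact neighborhood of $1$ in $L(W_i)$, with respect to Haar measure. It is a coupling of the form $\int\rho_v\,d\theta(v)$. Since $L(W_i)$ acts transitively, $\theta\ll m_{W_i}$, and so $\nu\ll m_W$. The projection of $\nu$ to level $i$ is $\theta$, which tends to $m_{Y_i}$ as the neighborhood shrinks. As $i$ was arbitrary, we are done.
\end{proof}

\section{Uniform functions and the correspondence principle}\label{sec:uniform}

\subsection{A pronilfactor that detects uniformity}

Tao \cite{Tao} deduced a weak ergodic inverse theorem for $\Z$ from Theorem \ref{thm:GTZ}. The same idea works for $\Q$.

\begin{proposition}\label{prop:inverse}
A bounded function $f$ on a system $(\Omega,\nu,S)$ is uniform if and only if $\int f\otimes F\,d\lambda=0$ for every nilsystem $[G]$, every $F\in C([G])$, and every invariant measure $\lambda$ on $\Omega\times[G]$ with first marginal $\nu$.
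\end{proposition}

\begin{proof}
Let $f$ be uniform. We may assume that $F$ is Lipschitz on a real quotient. By invariance,
\[
\int f\otimes F\,d\lambda=\int\E_{q\in I_N}f(S^q\omega)F(T^qy)\,d\lambda(\omega,y).
\]
This tends to $0$ by \eqref{eq:gowers} and the second part of Theorem \ref{thm:GTZ}.

Now let $\|f\|_{U^s}>0$. Apply \eqref{eq:gowers} and the first part of Theorem \ref{thm:GTZ}. By Arzel\`a--Ascoli and pigeonholing, there are a single $G$, a function $F\in C([G])$ and $\varepsilon>0$ such that
\[
\int\sup_{u\in\HP_\Q(G)}\big|\E_{q\in I_N}f(S^q\omega)F(u(q))\big|\,d\nu(\omega)>\varepsilon
\]
for infinitely many $N$. We can remove the absolute value by passing to $G\times\mathbb G_a$ and $F\otimes\chi$, where $\chi\in C(\Sol)$ attains the values $1$ and $-1$. Choose near maximizers $u_{N,\omega}$ measurably from a countable dense set. Let $\lambda$ be a limit, along these $N$, of
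\[
\int\E_{q\in I_N}\delta_{(S^q\omega,\ u_{N,\omega}(q+\cdot))}\,d\nu(\omega).
\]
It is an invariant measure on $\Omega\times\HP_\Q(G)$. All these measures have first marginal $\nu$, so the integrals of $f(\omega)F(u(0))$ converge, and $\int f(\omega)F(u(0))\,d\lambda\ge\varepsilon$.
\end{proof}

The next proof combines Austin's construction of sated extensions \cite{Aus} with the distality argument of Host and Kra \cite[Proposition 6.1]{HK09}.

\begin{proposition}\label{prop:corr}
Let $A\subset\Q$ have positive upper Banach density. There are an ergodic system $(X,\mu,T)$, a point $a$ generic along a F\o lner sequence $\Phi$, a clopen set $E_A$, and a continuous factor map $\pi$ from $X$ onto a pronilsystem $Z$, such that
\begin{enumerate}
\item $\mu(E_A)>0$ and $A=\{q:T^qa\in E_A\}$;
\item $f-\E(f\mid Z)\circ\pi$ is uniform for every $f\in L^\infty(\mu)$.
\end{enumerate}
\end{proposition}

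\begin{proof}
Let $X_0\subset\{0,1\}^\Q$ be the orbit closure of $a_0=1_A$. It carries an ergodic measure $\mu_0$ giving positive mass to $\{x:x(0)=1\}$. Let $(f_n)$ list a countable dense subset of $C(X_0)$, with each element appearing infinitely often. Given an ergodic measure $\mu_{n-1}$ on $X_0\times M_1\times\dots\times M_{n-1}$, choose a nilsystem $M_n$ and an ergodic extension $\mu_n$ to the product with $M_n$ for which
\[
\|\E(f_n\mid M_1\times\dots\times M_n)\|_{L^2}
\]
is within $1/n$ of its supremum over all such choices. The inverse limit $\mu$ is ergodic, so it has a point $(x,z')$ that is generic along some F\o lner sequence. Let $Z$ be the orbit closure of $z'$. Put $X=X_0\times Z$ and $E_A=\{x:x(0)=1\}\times Z$, and let $\pi$ be the projection.

Let $[G]$ be a nilsystem and $\lambda$ an ergodic measure on $X\times[G]$ with first marginal $\mu$. By the choice of $\mu_n$,
\[
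\|\E_\lambda(f_n\mid M_1\times\dots\times M_{n-1}\times[G])\|_{L^2}\le\|\E(f_n\mid Z)\|_{L^2}+1/n .
\]
Martingale convergence gives $\E_\lambda(f\mid Z\times[G])=\E(f\mid Z)$ for $f\in C(X_0)$. Multiplying by functions on $Z$ extends this to all $f\in L^2(\mu)$. So $f-\E(f\mid Z)\circ\pi$ is orthogonal to functions on $[G]$. By ergodic decomposition the same holds for every invariant $\lambda$ with first marginal $\mu$, and Proposition \ref{prop:inverse} gives the second property.

Finally, take an ultrafilter $\up$ with $\lim_{q\to\up}T^qa_0=x$. Since $Z$ is distal, its Ellis semigroup is a group, so $\lim_{q\to\up}T^qz=z'$ for some $z\in Z$. Then $(x,z')$ lies in the orbit closure of $a=(a_0,z)$. Hence $a$ is generic along suitable translates of the F\o lner sets used for $(x,z')$.
\end{proof}

\subsection{Polynomial averages with nilsequence weights}

We first recall Bergelson's PET induction \cite{Ber}, which was combined with the seminorms in \cite{LeiPET}.

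\begin{lemma}\label{lem:PET}
For all $r,d\in\N$ there are $s\in\N$ and $\theta>0$ with the following property. Let $q_0,\dots,q_r\in\Q[y]$ have degree at most $d$, with $q_1-q_j$ nonconstant for $j\ne1$. For any system, any functions $|f_j|\le1$ and any F\o lner sequence $\Phi$,
\[
\limsup_{N\to\infty}\E_{b\in\Phi_N}\Big|\int\prod_{j=0}^rS^{q_j(b)}f_j\,d\nu\Big|\le\|f_1\|_{U^s}^\theta .
\]
\end{lemma}

\begin{proof}
Subtract from all the polynomials a $q_l$ that maximizes $\deg(q_1-q_l)$, and pass to the product system with the functions $f_j\otimes f_j$. By \eqref{eq:semi}, it then suffices to prove a bound of the same form for
\[
\limsup_N\Big\|\E_{b\in\Phi_N}\prod_{j=1}^rS^{q_j(b)}f_j\Big\|_{L^2},
\]
under the hypothesis that $q_1$ is nonconstant and of maximal degree and that $q_1-q_j$ is nonconstant for $j\geq2$. Constant $q_j$ may be discarded. By van der Corput's inequality, for any $l$ and $H$ the square of this quantity is at most the average over $h,h'\in\Phi_H$ of the same quantity for the polynomials
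\begin{equation}\label{eq:PET}
q_j(b+h)-q_l(b+h'),\qquad q_j(b+h')-q_l(b+h')\qquad(1\le j\le r),
\end{equation}
with $f_j$ attached to both.

Suppose $\deg q_1=1$. For $r=1$, the mean ergodic theorem gives the bound $\|f_1\|_{U^1}$. For $r>1$, take $l=r$ and merge the two factors with index $j$ into a translate of $\Delta_{c_j(h-h')}f_j$, where $c_j$ is the slope of $q_j$. Induction on $r$ and \eqref{eq:semi} give the bound $\|f_1\|_{U^r}$.

Suppose $\deg q_1\ge2$. Choose $q_l$ of minimal degree, with leading term different from that of $q_1$ if possible. For all but finitely many values of $h-h'$, the family \eqref{eq:PET} satisfies the hypothesis, with $q_1(b+h)-q_l(b+h')$ in first place. Consider the vector counting the distinct leading terms in each positive degree. It decreases in the lexicographic order that starts from the top degree. The number of polynomials at most doubles, so only finitely many new vectors can occur. Induction on this vector, for all $r$ at once, completes the proof.
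\end{proof}

\begin{proposition}\label{prop:weighted}
Suppose that $0,q_1,\dots,q_r\in\Q[y]$ have pairwise nonconstant differences. Let $f_0,\dots,f_r$ be bounded functions on a system $(\Omega,\nu,S)$, with $f_1$ uniform. Let $w\colon\Q\to\R$ be bounded, $([G],T)$ a nilsystem, $F\in C([G])$, and $\psi\colon\Omega\to[G]$ measurable. Then, for every F\o lner sequence $\Phi$,
\[
\lim_{N\to\infty}\E_{b\in\Phi_N}w(b)\int f_0(\omega)\,F(T^b\psi(\omega))\prod_{j=1}^rf_j(S^{q_j(b)}\omega)\,d\nu(\omega)=0 .
\]
\end{proposition}

\begin{proof}
Assume $w$ and the $f_j$ are bounded by $1$, and put $\xi_\omega(b)=w(b)f_0(\omega)\prod_{j\geq1}f_j(S^{q_j(b)}\omega)$. Take $\omega$ with law $\nu$ and $b$ uniform in $\Phi_N$. Any limit of the laws of $(\xi_\omega(b+\cdot),T^b\psi(\omega))$ is an invariant measure on $[-1,1]^\Q\times[G]$. By Proposition \ref{prop:inverse}, it is enough to show that $\xi\mapsto\xi(0)$ is uniform for its first marginal. The $2^s$th power of its $U^s$ seminorm is at most
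\[
\limsup_H\E_{h\in I_H^s}\ \limsup_N\E_{b\in\Phi_N}\Big|\int f_0^{2^s}\prod_{j=1}^r\prod_{\epsilon\in\{0,1\}^s}S^{q_j(b+\epsilon\cdot h)}f_j\,d\nu\Big| .
\]
For each linear $q_j$, of slope $c_j$, merge its $2^s$ factors into $S^{q_j(b)}\Delta_{c_jh}f_j$. For $h$ outside finitely many affine hyperplanes, the resulting polynomials and $0$ have pairwise nonconstant differences. Apply Lemma \ref{lem:PET}, whose constants $s',\theta$ do not depend on $h$. If $q_1$ is nonlinear, the inner limit is at most $\|f_1\|_{U^{s'}}^\theta=0$. If $q_1$ is linear, it is at most $\|\Delta_{c_1h}f_1\|_{U^{s'}}^\theta$, which has average $0$ by \eqref{eq:semi}.
\end{proof}

\section{The polynomial Hall--Petresco pronilsystem}

\subsection{The measure $\rho_z$}

Fix $M,d\in\N$. Let $V_r$ be the space of polynomials in $\Q[x_1,\dots,x_r]$ of degree at most $d$, so that $\Q=V_0\subset V_1\subset\dots\subset V_M=V$. Let $Z$ be a pronilsystem and $z\in Z$. For an ultrafilter $\up$ on $\Q$, possibly principal, define $\zeta_\up\in Z^V$ by
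\[
\zeta_\up(R)=\lim_{b_M\to\up}\cdots\lim_{b_1\to\up}T^{R(b_1,\dots,b_M)}z .
\]
By construction,
\begin{equation}\label{eq:rec}
\zeta_\up(R)=\lim_{b\to\up}\zeta_\up(R|_{x_r=b})\qquad\text{for }R\in V_r,\ r\geq1 .
\end{equation}

Consider a level $Z_i\subset[G]$. For fixed $b_1,\dots,b_M$, the map $R\mapsto T^{R(b_1,\dots,b_M)}z$ projects to a point of $\HP_V(G)$. By compactness, so does each $\zeta_\up$. Let $Y_i\subset\HP_V(G)$ be the hull of these projections of the $\zeta_\up$. Each condition $\zeta(R)\in Z_i$ defines a subnilmanifold, so $Y_i\subset Z_i^V$. Since morphisms map hulls onto hulls, $Y_{i+1}$ projects onto $Y_i$.

\begin{definition}
We let $Y\subset Z^V$ be the inverse limit of the $Y_i$, and $\rho_z$ the inverse limit of their Haar measures.
\end{definition}

The identities
\begin{equation}\label{eq:equiv}
\zeta(0)=z,\qquad\zeta(R+c)=T^c\zeta(R)\qquad(R\in V,\ c\in\Q)
\end{equation}
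hold for every $\zeta_\up$ and define subnilmanifolds at each level. They therefore hold on all of $Y$. Define
\[
(\tilde T^c\zeta)(R)=\zeta\big(R(x_1+c,\dots,x_M+c)\big).
\]
At each level $\tilde T^c$ is an automorphism, and it sends $\zeta_\up$ to $\zeta_{\up+c}$. Hence it preserves $Y$ and $\rho_z$.

\subsection{Good projections}

\begin{proposition}\label{prop:proj}
If $R\in V$ is nondegenerate over $\Q$, then $\zeta(R)$ has law $m_Z$ under $\rho_z$.
\end{proposition}

\begin{proof}
We may work at one level. By Theorem \ref{thm:equi}, write $T^qz=gu(q)$, where $u$ is polynomial and equidistributed in $[H]$ and $Z=g[H]$. By Lemma \ref{lem:hull}, it suffices to show that the subnilmanifold $\{g^{-1}\zeta(R):\zeta\in Y\}$ is all of $[H]$.

Suppose not. A proper subgroup of $H$ lies in the kernel of a nonzero homomorphism to $\mathbb G_a$, so some nonzero $\eta\colon H\to\mathbb G_a$ is constant on this subnilmanifold. Then
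\[
\phi(q)=\eta(u(q))=\sum_jq^j\alpha_j\qquad(\alpha_j\in\Sol)
\]
is nonconstant, while the iterated limit of $\phi(R(b_1,\dots,b_M))$ along $\up$ does not depend on $\up$.

For a shape $w$, let $\xi_w\in\Sol$ be the sum of the coefficients of the monomials of shape $w$ in $\sum_jR^j\alpha_j$. Choose a $\Q$-linear map $\theta\colon\Sol\to\Q$ for which $F(y)=\sum_j\theta(\alpha_j)y^j$ is nonconstant. If $\xi_w=0$ for all nonempty $w$, then $F(R)-\theta(\xi_\emptyset)$ is null, contrary to nondegeneracy. So $\xi_w\ne0$ for some nonempty $w$.

The maps $\Lambda_e\alpha=\lim_{b\to\up}b^e\alpha$ are $\Q$-linear on $\Sol$, and the iterated limit equals
\begin{equation}\label{eq:words}
\sum_{w=(e_1,\dots,e_s)}\Lambda_{e_s}\cdots\Lambda_{e_1}\xi_w .
\end{equation}
Let $n$ bound the exponents that occur. If $\beta_1,\dots,\beta_l\in\Sol$ are linearly independent, then $b\mapsto(b^e\beta_i)_{1\le e\le n,\,i\le l}$ has dense image in $\Sol^{nl}$, by Theorem \ref{thm:equi}. By compactness of the space of ultrafilters, every $n$-tuple of $\Q$-linear maps of $\Sol$ is therefore $(\Lambda_1,\dots,\Lambda_n)$ for some $\up$.

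Let $U$ be the span of the $\xi_w$. Since $\Sol$ has infinite dimension, it contains independent copies $U_w$ of $U$, indexed by the words in $\{1,\dots,n\}$, with $U_\emptyset=U$. Let $\Lambda_e$ map each $U_w$ isomorphically onto $U_{we}$. Then \eqref{eq:words} differs from $\xi_\emptyset$. With all $\Lambda_e=0$ it equals $\xi_\emptyset$. So it does depend on $\up$, a contradiction.
\end{proof}

\subsection{Progressive measures}

The next theorem is the polynomial counterpart of the progressiveness of $\rho_z$ in \cite[Section 4.3]{HR}. Like that result, it holds at every $z\in Z$.

\begin{theorem}\label{thm:prog}
For $1\le l\le n$, let $R_l\in V_{r_l}$ be nondegenerate and put $R_l^b=R_l|_{x_{r_l}=b}$. Let $\lambda_b$ be the law under $\rho_z$ of
\[
S_b\zeta=\big(\zeta(R_1),\dots,\zeta(R_n),\ \zeta(R_1^b),\dots,\zeta(R_n^b)\big).
\]
There is a coupling $\lambda$ on $Z^{2n}$ such that $\E_{b\in\Phi_N}\lambda_b\to\lambda$ for every F\o lner sequence $\Phi$. If $f_1,\dots,f_n\colon Z\to[0,1]$ are measurable and $\mathbf f=f_1\otimes\dots\otimes f_n$, then
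\[
\int\prod_lf_l(\zeta(R_l))\,d\rho_z>0\quad\Longrightarrow\quad\int\mathbf f\otimes\mathbf f\,d\lambda>0 .
\]
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:equi} at each level. It shows that $W=\overline{\bigcup_bS_bY}$ is a pronilmanifold and that the averages converge to $\lambda=m_W$. Put
\[
\iota\zeta=\big(\zeta(R_1),\dots,\zeta(R_n),\ \zeta(R_1),\dots,\zeta(R_n)\big).
\]
By \eqref{eq:rec}, $\iota\zeta_\up=\lim_{b\to\up}S_b\zeta_\up\in W$. So, at each level, $\iota^{-1}(W_i)$ is a subnilmanifold containing the projections of all the $\zeta_\up$. It must contain their hull $Y_i$. Thus $\iota Y\subset W$.

By Proposition \ref{prop:proj}, each coordinate projection maps the pronilmanifold $\iota Y$ onto $Z$. In particular $\lambda$ is a coupling. Since
\[
\int\mathbf f\otimes\mathbf f\,dm_{\iota Y}=\int\prod_lf_l(\zeta(R_l))^2\,d\rho_z>0,
\]
Theorem \ref{thm:positivity} gives the conclusion.
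\end{proof}

The same principle produces the shift $t$.

\begin{proposition}\label{prop:shift}
Let $R_1,\dots,R_n\in V$ be nondegenerate. Suppose that every set of positive upper Banach density contains $\{t+R_l(c,\dots,c):1\le l\le n\}$ for some $t,c\in\Q$. If $f\colon Z\to[0,1]$ has $\int f\,dm_Z>0$, then $\int\prod_lf(T^t\zeta(R_l))\,d\rho_z>0$ for some $t\in\Q$.
\end{proposition}

\begin{proof}
Let $S_t\zeta=(\zeta(R_l+t))_{l\le n}$ and $W=\overline{\bigcup_tS_tY}$. By Corollary \ref{cor:equi}, $W$ is a pronilmanifold, and the averages over $t$ of the couplings $S_t\rho_z$ converge to $m_W$.

If $O\subset Z$ is open and nonempty, then $\{q:T^qz\in O\}$ has positive density. Take $t,c$ for this set, and let $\up$ be the principal ultrafilter at $c$. Then $S_t\zeta_\up\in O^n$. It follows that $W$ contains the diagonal of $Z^n$. As $\int f^n\,dm_Z>0$, Theorem \ref{thm:positivity} gives $\int f^{\otimes n}\,dm_W>0$. We conclude by \eqref{eq:cont} and \eqref{eq:equiv}.
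\end{proof}

\subsection{Lifting progressive measures}\label{sec:lift}

Let $(X,\mu,T)$, $a$, $\Phi$ and $\pi\colon X\to Z$ be as in Proposition \ref{prop:corr}, and put $z=\pi(a)$. For $U\subset X$ write $\widehat U=\E(1_U\mid Z)$. Fix $k\ge1$, $\ell\ge2$ and a clopen set $E\subset X$. Take $M=\max(k,\ell)$, and put $\Sigma_j=x_1+\dots+x_j$.

A \emph{state} $\cS$ consists of clopen sets $U_1,\dots,U_k\subset X$ and, for $2\le r\le\ell$, finite sets $\cR_r\subset V_r$ of admissible polynomials $R$ with $\partial_1R=1$. It records the conditions to be met by the terms of the sequence that have not yet been chosen. Write $\cR_2=\{x_1+q(x_2):q\in\cQ\}$. The \emph{weight} of the state is
\[
J(\cS)=\int\prod_{j=1}^k\widehat{U_j}(\zeta(\Sigma_j))\ \prod_{r=2}^\ell\prod_{R\in\cR_r}\widehat E(\zeta(R))\,d\rho_z(\zeta),
\]
which is well defined by Proposition \ref{prop:proj}. With the conventions $U_{k+1}=X$ and $\cR_{\ell+1}=\emptyset$, define $\cS^b$ for $b\in\Q$ by
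\begin{align*}
U_1^b&=U_1\cap T^{-b}U_2\cap\bigcap_{q\in\cQ}T^{-q(b)}E,\qquad U_j^b=U_j\cap T^{-b}U_{j+1}\quad(j\ge2),\\
\cR_r^b&=\cR_r\cup\{R|_{x_{r+1}=b}:R\in\cR_{r+1}\}.
\end{align*}
By Lemma \ref{lem:adm}, this is a state for all but finitely many $b$.

\begin{theorem}\label{thm:lift}
Suppose that $J(\cS)>0$, and that the polynomials $0$, $y/j$ $(1\le j<k)$ and $q\in\cQ$ have pairwise nonconstant differences. Then there are infinitely many $b\in\Q$ with $T^ba\in U_1$ and $J(\cS^b)>0$.
\end{theorem}

\begin{proof}
List the triples $(\Sigma_j,j,\widehat{U_j})$ for $j\le k$ and $(R,r,\widehat E)$ for $R\in\cR_r$ as $(R_l,r_l,f_l)_{l\le n}$, starting with $R_1=\Sigma_1$. Let $\lambda_b$, $\lambda$ and $\mathbf f$ be as in Theorem \ref{thm:prog}, so that $\int\mathbf f\otimes\mathbf f\,d\lambda>0$. We ignore the finitely many $b$ for which some $R_l^b$ with $l\ge2$ is not admissible.

Let $(\mu_y)_{y\in Z}$ be the disintegration of $\mu$ over $Z$. On $\Omega=Y\times X^k$ define
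\[
\nu=\int\delta_\zeta\times\mu_{\zeta(\Sigma_1)}\times\dots\times\mu_{\zeta(\Sigma_k)}\,d\rho_z(\zeta),\qquad
S^c(\zeta,\omega)=(\tilde T^c\zeta,T^c\omega_1,\dots,T^{kc}\omega_k).
\]
By \eqref{eq:equiv}, $(\tilde T^c\zeta)(\Sigma_j)=T^{jc}\zeta(\Sigma_j)$. So $\nu$ is $S$-invariant, and $\omega_j$ is a factor map onto $(X,\mu,(T^{jc})_{c\in\Q})$. In particular, a uniform function on $X$ evaluated at $\omega_j$ is uniform on $\Omega$. Put
\begin{align*}
f_0(\zeta,\omega)&=\prod_{j\le k}1_{U_j}(\omega_j)\prod_{r\geq2}\prod_{R\in\cR_r}\widehat E(\zeta(R)),\\
C(b)&=\int f_0\cdot\prod_{j<k}1_{U_{j+1}}(T^b\omega_j)\prod_{q\in\cQ}1_E(T^{q(b)}\omega_1)\prod_{r\ge3}\prod_{R\in\cR_r}\widehat E(\zeta(R|_{x_r=b}))\,d\nu .
\end{align*}
Integrating out $\omega$ gives the integral that defines $J(\cS^b)$, with some factors possibly repeated. Thus $C(b)>0$ implies $J(\cS^b)>0$, and it suffices to prove
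\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\E_{b\in\Phi_N}1_{U_1}(T^ba)\,C(b)=\int\mathbf f\otimes\mathbf f\,d\lambda .
\end{equation}

Fix $\varepsilon>0$. Choose continuous $g_l\colon Z\to[0,1]$, all factoring through one level $Z_i\subset[G]$, with $\|f_l-g_l\|_{L^1}<\varepsilon$. At this level, $b\mapsto(\zeta(R_l^b))_{l\le n}$ is a point $\psi(\zeta)$ of the nilsystem $\HP_\Q(G^n)$. Hence any product of factors $g_l(\zeta(R_l^b))$ has the form $F(T^b\psi(\zeta))$ with $F$ continuous. We replace the factors that depend on $b$ in three steps.

\emph{Step 1.} Replace each factor $\widehat E(\zeta(R|_{x_r=b}))$, $r\ge3$, by the corresponding $g_l(\zeta(R_l^b))$. By Proposition \ref{prop:proj}, this changes $C(b)$ by at most $n\varepsilon$.

\emph{Step 2.} The indicators that depend on $b$ are functions on $\Omega$ composed with $S^{b/j}$ or $S^{q(b)}$. Apply Propositions \ref{prop:corr} and \ref{prop:weighted}, with $w(b)=1_{U_1}(T^ba)$, to replace them one at a time by their conditional expectations on $Z$. This changes the average by $o(1)$. Since $\pi(\omega_j)=\zeta(\Sigma_j)$ almost surely, \eqref{eq:equiv} shows that each new factor is the corresponding $f_l(\zeta(R_l^b))$. Replace these $f_l$ by $g_l$ and integrate out $\omega$. Up to $O(n\varepsilon)+o(1)$, the average in \eqref{eq:limit} is now
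\[
\int\prod_{l\geq1}f_l(\zeta(R_l))\cdot\E_{b\in\Phi_N}1_{U_1}(T^ba)\prod_{l\ge2}g_l(\zeta(R_l^b))\,d\rho_z(\zeta).
\]

\emph{Step 3.} Fix $\zeta$. Since $a$ is generic, every limit of $\E_{b\in\Phi_N}\delta_{(T^ba,\,T^b\psi(\zeta))}$ is invariant with first marginal $\mu$. The continuous function $1_{U_1}-g_1\circ\pi$ is the sum of a uniform function and a function of $L^1$ norm less than $\varepsilon$. By Proposition \ref{prop:inverse}, replacing $1_{U_1}(T^ba)$ by $g_1(T^bz)=g_1(\zeta(R_1^b))$ changes the inner average by at most $\varepsilon+o(1)$. By dominated convergence, the same bound holds after integrating in $\zeta$.

We have arrived at $\E_{b\in\Phi_N}\int\mathbf f\otimes\mathbf g\,d\lambda_b$, where $\mathbf g=g_1\otimes\dots\otimes g_n$. The first $n$ marginals of $\lambda_b$ equal $m_Z$, so this is within $n\varepsilon$ of $\E_{b\in\Phi_N}\int\mathbf g\otimes\mathbf g\,d\lambda_b$. The latter tends to $\int\mathbf g\otimes\mathbf g\,d\lambda$, which is within $2n\varepsilon$ of $\int\mathbf f\otimes\mathbf f\,d\lambda$ because $\lambda$ is a coupling. Letting $\varepsilon\to0$ proves \eqref{eq:limit}.
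\end{proof}

\section{Proof of the combinatorial results}

\subsection{Constructing the sequence}

We keep the notation of Section \ref{sec:lift}, with $d$ at least the degree of every polynomial under consideration.

\begin{proposition}\label{prop:seq}
Let $\cP$ be a separated, possibly empty, family of admissible polynomials of the form $x_1+Q(x_2,\dots,x_\ell)$. Suppose that for each member, $Q$ and all $Q-x_2/j$ $(1\le j<k)$ involve $x_2$. Let $\cS_0$ be a state with sets $U_1,\dots,U_k$, with $\cR_\ell=\cP$, and with the other $\cR_r$ empty. If $J(\cS_0)>0$, there is an injective sequence $(b_n)$ such that
\[
T^{\sum_{i\in I}b_i}a\in U_{|I|}\quad(1\le|I|\le k),\qquad
T^{P(b_{i_1},\dots,b_{i_\ell})}a\in E\quad(P\in\cP,\ i_1>\dots>i_\ell).
\]
\end{proposition}

\begin{proof}
The polynomials $Q$, the polynomials $Q-x_2/j$, and the nonzero differences \eqref{eq:sep} all involve $x_2$. From each, select a nonzero coefficient of a positive power of $x_2$. Regard it as a polynomial in the remaining variables of that expression, renamed in order as $y_1,\dots,y_s$. Together with $y_1-y_2$, this gives a finite set $\mathcal D$ of nonzero polynomials. We impose the following requirement on the sequence:
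\begin{itemize}
\item[($*$)] no member of $\mathcal D$ becomes identically zero when a final segment of its variables is replaced by terms of the sequence with decreasing indices.
\end{itemize}
If $b_1,\dots,b_n$ satisfy ($*$), then so do $b_1,\dots,b_n,b$ for all but finitely many $b$.

Suppose we have chosen $b_1,\dots,b_n$ satisfying ($*$), such that $\cS_i=\cS_{i-1}^{b_i}$ are states of positive weight. The set $\cQ$ of $\cS_n$ consists of the polynomials $Q(y,b_{i_3},\dots,b_{i_\ell})$ with $n\ge i_3>\dots>i_\ell$. The difference of two of them is a specialization of \eqref{eq:sep}. By ($*$), it is either zero or nonconstant. Also by ($*$), $q$ and $q-y/j$ are nonconstant for all $q\in\cQ$ and $j<k$. So Theorem \ref{thm:lift} applies. It gives $b_{n+1}$ such that ($*$) persists, $\cS_{n+1}$ is a state of positive weight, and $T^{b_{n+1}}a$ lies in the first set of $\cS_n$.

By induction on $n$, the $j$th set of $\cS_n$ is contained in $T^{-\sum_{i\in I}b_i}U_{j+|I|}$ whenever $I\subset\{1,\dots,n\}$ and $j+|I|\le k$. The first set is also contained in $T^{-Q(b_{i_2},\dots,b_{i_\ell})}E$ whenever $n\ge i_2>\dots>i_\ell$. This gives both conclusions. The sequence is injective because $y_1-y_2\in\mathcal D$.
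\end{proof}

Replacing each $P(x)$ by $P(x/c)$ does not affect density regularity, admissibility or separation. So whenever $\partial_1P=c\neq0$ for all $P\in\cP$, we may assume $c=1$.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}]
It is enough to prove the last assertion, whose extra hypothesis is empty for $k=1$. Let $\cP'=\cP\setminus\{\Sigma_1,\dots,\Sigma_k\}$. Suppose that $x_1+Q\in\cP$ and that $Q-\kappa x_2$ does not involve $x_2$, for some $\kappa\in\Q$. Separation, applied with $P=P'$ and disjoint sets of indices, shows that $Q-\kappa x_2$ is constant, and hence zero. So $\cP'$ satisfies the hypotheses of Proposition \ref{prop:seq}.

Apply Proposition \ref{prop:corr} to $A$. The members of $\cP'$ and $\Sigma_1,\dots,\Sigma_k$ are nondegenerate and vanish at the origin. Thus Proposition \ref{prop:shift} applies to them, with $f=\widehat{E_A}$. It gives $t$ such that $J(\cS_0)>0$ for $E=U_1=\dots=U_k=T^{-t}E_A$. Since $T^qa\in T^{-t}E_A$ exactly when $q\in A-t$, Proposition \ref{prop:seq} finishes the proof.
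\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:motivating} and Corollary \ref{cor:IP}]
The family $\{x_1+Q_l(x_2)\}$ of Theorem \ref{thm:motivating} is separated and satisfies \eqref{eq:diag}. Its coefficients are integers, so it contains no $x_1+x_2/j$ with $j\ge2$. Theorem \ref{thm:main} applies.

For the corollary, take $\ell=k+1$ and the polynomials
\[
x_1+x_2\cdots x_s,\qquad x_1+Q_l(x_2+\dots+x_s)\qquad(2\le s\le k+1).
\]
They satisfy \eqref{eq:diag}, so we only need to check separation. For two polynomials of the first kind, \eqref{eq:sep} is divisible by $x_2$. For one of each kind, it has degree at least $2$ in $x_2$. For two of the second kind, it equals $Q_l(x_2+\sigma)-Q_{l'}(x_2+\sigma')$, where $\sigma$ and $\sigma'$ are sums of variables. If $\sigma=\sigma'$, this is zero or involves $x_2$. If some $x_i$ occurs in only one of $\sigma,\sigma'$, then applying $\partial_2\partial_i$ gives a nonzero polynomial. Now apply Theorem \ref{thm:main}, and discard the first $k$ terms of the sequence to account for unused variables.
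\end{proof}

\subsection{The obstructions}

The second set below is a variant of Straus's example, whose linear form over $\Q$ appears in \cite{Ack25}.

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Let $\cP$ be density regular.

\emph{The leading variable.} Choose increasing primes $p_N>N$, and let $A=\bigcup_N(1/p_N+I_N)$. This set has upper Banach density $1$. An element $u$ of the $N$th block satisfies $p_Nu\equiv1\pmod{p_N}$, while elements of earlier blocks are $p_N$-integral. Take $t$ and $(b_n)$ as in \eqref{eq:pattern}. Let $g,g'$ be nonconstant polynomials of the form $t+P(y,b_{i_2},\dots,b_{i_\ell})$, with $P\in\cP$ and $i_2>\dots>i_\ell$. For large $n$, the values $g(b_n)$ and $g'(b_n)$ lie in $A$, in blocks whose indices tend to infinity.

If $g(b_n)$ is in block $N$ and $N$ is large, then $\deg g\cdot v_{p_N}(b_n)=-1$. So $g$ is linear, and likewise $g'$. Let $c,c'$ be their slopes, and let $N$ be the larger of the two block indices. Then $v_{p_N}(b_n)=-1$, so neither value is $p_N$-integral, and both lie in block $N$. Therefore $cp_Nb_n\equiv1\equiv c'p_Nb_n\pmod{p_N}$. This holds for infinitely many primes, so $c=c'$.

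The tuples $(b_{i_2},\dots,b_{i_\ell})$ include products of arbitrarily large finite sets, so they are Zariski dense. Hence each $P\in\cP$ has degree $1$ in $x_1$, and its coefficient $B$ of $x_1$ satisfies $B(B-c)=0$. As $B\ne0$, we get $B=c$.

\emph{Admissibility.} Assume $c=1$. List the nonconstant polynomials of $\Q[u]$ as $F_1,F_2,\dots$. By Theorem \ref{thm:equi} with $G=\mathbb G_a$, each $F_n$ is equidistributed modulo $1$. So
\[
C_n=\{u\in\Q:\operatorname{dist}(F_n(u),\Z)<2^{-n-3}\}
\]
has density $2^{-n-2}$ along $(I_N)$. Remove a finite set from $C_n$ to obtain $C_n'$ with $|C_n'\cap I_N|\le2^{-n-1}|I_N|$ for every $N$. Then $A=\Q\setminus\bigcup_nC_n'$ contains at least half of every $I_N$. Take $t$ and $(b_n)$ as in \eqref{eq:pattern} for this set.

Suppose that some $P\in\cP$ is not admissible. By Lemma \ref{lem:adm}, there is $r$ for which
\[
R=t+P(x_1,\dots,x_r,b_{\ell-r},\dots,b_1)
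\]
is degenerate. Nonzero constants are not null, so $F_n(R)$ is null for some $n$. Substitute $x_j=b_{i_j}$, and take limits modulo $1$ along a nonprincipal ultrafilter on $\N$, first in $i_1$ and last in $i_r$. The limit of a single term depends only on its shape and its coefficient, and it is additive in the coefficient. So the limit of $F_n(R)$ is $0$.

Hence there are $i_2>\dots>i_r>\ell-r$ such that $R(b_{i_1},\dots,b_{i_r})\in C_n$ for infinitely many $i_1$. These values are distinct, and for large $i_1$ they lie in $A$. But $A\cap C_n$ is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $cy+Q(y)$ is nonconstant, then $cx_1+Q(x_2)$ is admissible by \eqref{eq:diag}. Otherwise it differs by a constant from the null polynomial $c(x_1-x_2)$, and it is not admissible. So Conditions 1 and 2 are necessary by Theorem \ref{thm:main}. Condition 3 is necessary, as one sees by taking $u=t+cb_2$ and $n=b_1$.

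Conversely, assume the three conditions, with $c=1$. For each $\kappa\ne0$, the set
\[
\{u\in\Q:\operatorname{dist}(u/(2\kappa),\Z)<1/4\}
\]
has positive density and contains no two points at distance $|\kappa|$. By Condition 3, no two $Q_l$ differ by a nonzero constant, so the family $\cP$ is separated. If some $Q_l$ is constant, subtract this constant from all members, which only changes $t$. Then $\cP\setminus\{x_1\}$ satisfies the hypotheses of Proposition \ref{prop:seq} with $k=1$.

Apply Proposition \ref{prop:corr} to $A$. Since $t+P_l(n,n)=(t+n)+Q_l(n)$, Condition 3 is the hypothesis of Proposition \ref{prop:shift} for $P_1,\dots,P_r$. Let $t$ be the shift it provides for $f=\widehat{E_A}$, and put $E=T^{-t}E_A$. Take $U_1=E$ if $x_1\in\cP$, and $U_1=X$ otherwise. Then $J(\cS_0)>0$, and Proposition \ref{prop:seq} gives \eqref{eq:pattern}.
\end{proof}

\end{document}
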